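# A short proof of conformal covariance in the quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Mahfouf proved that the spin correlations of the critical (1+1)-dimensional quantum Ising model have a conformally covariant scaling limit, with an explicit constant. We give a short, self-contained proof for arbitrary simply connected domains. Near a branch point we pair the fermionic observable with its own half-turn, so no discrete kernel is needed. One conformally invariant Sobolev estimate gives both compactness and the boundary condition.

## 1 Introduction

The critical quantum Ising chain carries a copy of $\mathbb C^2$ at each site $u\in2\mathbb Z$ and has Hamiltonian
$$\mathbf H=-\tfrac14\sum_u Z_uZ_{u+2}-\tfrac14\sum_uX_u,\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
In imaginary time it becomes a classical spin system on vertical lines [BG]. Li [Li] proved conformal invariance of its FK interface. Li and Mahfouf [LM] then proved convergence of its $n$-spin correlations, which is the theorem reproved here.

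Their proof adapts the method of Chelkak, Hongler and Izyurov [CHI1], in the streamlined form of [CIM]. That form is also used in [CHI2, BI] and is the simplest one we know. We keep the observable and the plan of computing a logarithmic derivative, and make four changes.

1. **Branch points.** The earlier proofs construct a discrete analogue of $z^{-1/2}$ and compute its asymptotics. Here the observable, turned through the angle $\pi$, serves as its own kernel (Lemma 5.4).
2. **Convergence of the observable.** The proof in [LM] uses a precompactness theorem, a Harnack inequality, harmonic measure estimates and an argument by contradiction. Proposition 5.2 and a one-line energy identity replace them.
3. **Moving the spins.** We move spins only horizontally, and decouple them by Griffiths' inequalities. The vertical derivative and the Russo–Seymour–Welsh estimates are not needed.
4. **The constant.** Counting the zeros of one rational function replaces orthogonal polynomials and Toeplitz asymptotics.

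The only outside inputs are the Griffiths and GHS inequalities, textbook analysis, and Stirling's formula for the Barnes function.

Several ingredients are borrowed. Order-disorder correlators come from [KC]; see [HKZ] for their operator form. The function $H$ below, and the positivity behind Lemma 5.1, go back to [S, CS, Li]. Their use for boundary estimates appears in [H]. The bounded test function in Proposition 5.2 is a device of Boccardo and Gallouët [BoG]. Pairing two spinors with adjacent branch points is the idea of [CIM]. The continuum formulas are known [CHI1, CHI2], and Steps 1 and 2 of Section 6.2 follow [CHI1]. The formula of Section 7 is classical [W, P], and deriving it from the observable follows [CHM]. We have not found the half-turn pairing or Proposition 5.2 in the literature.

Sections 2 and 3 give the model and the results. Section 4 defines the observable and Section 5 analyses it. Section 6 proves the main theorem, using the full-plane computation of Section 7. An appendix applies the same estimate to the energy density.

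## 2 The quantum Ising model

### 2.1 Semi-discrete notation

For $w\in\mathbb Z$, the *line* $w$ is $w+i\mathbb R$. It is *primal* if $w$ is even and *dual* if $w$ is odd. The *corner* $j\in\mathbb Z$ lies between the lines $j$ and $j+1$.

A *polygon* $D$ is the inside of a simple closed curve made of finitely many horizontal segments and segments of primal lines, as in [Li]. Its intersections with the primal and dual lines are $D^\bullet$ and $D^\circ$. A corner is *inside* at height $y$ if its adjacent dual line is in $D$ at that height.

A prime on a lattice function denotes $\partial_y$. The letter $C$ denotes constants independent of the mesh.

### 2.2 The model

Under $\mathbb E_D^+$, the spin $\sigma=\pm1$ is piecewise constant on the primal lines and equals $+1$ off $D^\bullet$. Relative to a Poisson process of intensity $\frac14$ for its jumps, a configuration has weight
$$\exp\Big(\tfrac14\int_{D^\circ}\sigma_{v-1}\sigma_{v+1}\,|dv|\Big).$$
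After scaling by $\delta$, these are the critical parameters $\tau=\frac1{4\delta}$, $\theta=\frac1{2\delta}$ of [LM]. If $\Lambda$ is a union of primal segments, or of dual segments, then $\mathbb E^{\rm free}_\Lambda$ keeps only the interactions within $\Lambda$ and leaves the ends unconstrained.

These measures are limits of finite ferromagnets under discretization of time. They therefore satisfy the following inequalities [KS, GHS], where $\sigma_I=\prod_{a\in I}\sigma_a$.

- **(G1)** $\mathbb E_D^+[\sigma_I\sigma_{I'}]\ge\mathbb E^+_D[\sigma_I]\,\mathbb E^+_D[\sigma_{I'}]>0$.
- **(G2)** The mean of $\sigma_I$ increases when interactions are added or spins are fixed to $+1$. In particular, $\mathbb E^+_D[\sigma_I]$ decreases in $D$, while $\mathbb E_\Lambda^{\rm free}[\sigma_I]$ increases in $\Lambda$ and is at most $\mathbb E_D^+[\sigma_I]$ when $\Lambda\subset D^\bullet$.
- **(GHS)** $\mathbb E^+_D[\sigma_a\sigma_b]-\mathbb E^+_D[\sigma_a]\,\mathbb E^+_D[\sigma_b]\le\mathbb E^{\rm free}_{D^\bullet}[\sigma_a\sigma_b]$.

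## 3 Results

Let $\Omega\subsetneq\mathbb C$ be simply connected, and let $\Omega_\delta=\delta D$ be rescaled polygons converging to $\Omega$ in the Carathéodory sense. This means that there are conformal maps $\psi_\delta:\mathbb D\to\Omega_\delta$ converging locally uniformly to a conformal map $\psi:\mathbb D\to\Omega$.

For distinct $a_1,\dots,a_n\in\Omega$, let $\phi_k:\Omega\to\mathbb D$ be conformal with $\phi_k(a_k)=0$. Put $t_{jk}=|\phi_j(a_k)|$ and $\operatorname{rad}(a_k)=|\phi_k'(a_k)|^{-1}$, and define
$$\langle\sigma_{a_1}\cdots\sigma_{a_n}\rangle^+_\Omega=\prod_k\operatorname{rad}(a_k)^{-1/8}\Big(2^{-n/2}\sum_{s\in\{\pm1\}^n}\prod_{j<k}t_{jk}^{s_js_k/2}\Big)^{1/2}.\tag{3.1}$$
This function is conformally covariant with exponent $\frac18$ at each point. It is the function of [LM], which is specified there by its logarithmic derivative and its normalization. The derivative is checked in Lemma 5.5. Directly from (3.1), the function is asymptotic to $|a_1-a_2|^{-1/4}\langle\sigma_{a_3}\cdots\sigma_{a_n}\rangle_\Omega^+$ as $a_1\to a_2$, and $\langle\sigma_{it}\rangle^+_{\mathbb H}=(2/t)^{1/8}$.

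**Theorem 3.1 (main theorem).** *Let $\mathcal C=2^{1/6}e^{\frac32\zeta'(-1)}$. If $a_k^\delta\to a_k$ are primal points, then*
$$\delta^{-n/8}\,\mathbb E^+_{\Omega_\delta}[\sigma_{a_1^\delta}\cdots\sigma_{a_n^\delta}]\longrightarrow\mathcal C^n\langle\sigma_{a_1}\cdots\sigma_{a_n}\rangle^+_\Omega .$$

Since the sequences are arbitrary, the convergence is uniform for points in a compact subset of $\Omega$ at a definite distance from each other.

The other discretizations in [LM] are covered as well. An unbounded semi-discrete domain, such as the half-plane, carries a limit of measures on polygons, so a diagonal choice of polygons applies. By (G2), the theorem also holds for any set of segments squeezed between two sequences of polygons converging to $\Omega$. An example is $\Omega\cap(2\delta\mathbb Z\times\mathbb R)$ for a Jordan domain.

The proof also gives the comparison of boundary conditions from [LM].

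**Theorem 3.2.** *If $v_k^\delta\to a_k$ are dual points, then*
$$\frac{\mathbb E^{\rm free}_{\Omega_\delta^\circ}[\sigma_{v_1^\delta}\sigma_{v_2^\delta}]}{\mathbb E^+_{\Omega_\delta}[\sigma_{a_1^\delta}\sigma_{a_2^\delta}]}\longrightarrow\mathcal B(a_1,a_2):=\Big(\frac{1-t_{12}}{1+t_{12}}\Big)^{1/2}.$$

Finally, set $\epsilon_a=\sigma_a\sigma_{a+2\delta}-\frac2\pi$. Let $\mathbb K(x_1,\dots,x_{2n})$ be the matrix with entries $\mathbf 1_{j\ne k}(x_j-x_k)^{-1}$.

**Theorem 3.3.** *Let $\varphi:\Omega\to\mathbb H$ be conformal and $b_k=\varphi(a_k)$. Then*
$$\delta^{-n}\,\mathbb E^+_{\Omega_\delta}[\epsilon_{a_1^\delta}\cdots\epsilon_{a_n^\delta}]\longrightarrow\Big(\frac{2i}\pi\Big)^n\prod_k|\varphi'(a_k)|\cdot\operatorname{Pf}\mathbb K(b_1,\bar b_1,\dots,b_n,\bar b_n).$$

The energy constants $\frac{\sqrt2}2$ and $\frac1{\sqrt2\pi}$ printed in [LM] are the square-lattice values. For this model they are $\frac2\pi$ and $\frac1\pi$. Theorem 3.3 is proved in the appendix and is not used elsewhere.

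## 4 Disorder insertion

### 4.1 Operators and duality

Translate $D$ so that $\overline D\subset\{0<\operatorname{Re}z<2N\}$, and use the sites $0,2,\dots,2N$. For primal $u$ and dual $v$, set
$$B_u=X_u,\qquad B_v=Z_{v-1}Z_{v+1},\qquad\mu_v=\prod_{u<v}X_u,\qquad\chi_j=B_jB_{j-1}\cdots B_0Z_0 .$$
Then $\chi_j=\pm\mu_vZ_u$, where $\{u,v\}=\{j,j+1\}$. So $\chi_j$ anticommutes with $B_j$ and $B_{j+1}$, commutes with every other $B_w$, and satisfies
$$B_j\chi_j=\chi_{j-1},\qquad B_{j+1}\chi_j=\chi_{j+1}.\tag{4.1}$$

To define $\langle O_1(y_1)\cdots O_m(y_m)\rangle$, sweep $D$ upwards and write the following factors from left to right.

- Over a height interval of length $t$ with constant cross-section, write $e^{tK}$. Here $K=\frac14\sum B_w$, summed over the lines in the cross-section.
- When a dual line $v$ crosses a horizontal side, write the projection $\frac12(1+B_v)$.
- At height $y_k$, write $O_k$, with ties broken in a fixed order.

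Take the matrix element of this product between all-plus vectors, and divide by the same element without the $O_k$. An operator indexed by a point of the plane is inserted at the height of that point.

Expanding the exponentials in the $X_u$ gives the weights of Section 2.2. Spins flip only in $D^\bullet$, and the projections force all spins on the connected curve $\partial D$ to equal $+1$. Hence $\langle Z_{u_1}\cdots Z_{u_n}\rangle=\mathbb E_D^+[\sigma_{u_1}\cdots\sigma_{u_n}]$.

The pairs $(B_v,\mu_v)$ are also Pauli matrices, and $B_u=\mu_{u-1}\mu_{u+1}$. In the eigenbasis of the $\mu_v$, the projections leave the ends of dual segments unconstrained. The same expansion therefore gives Kramers–Wannier duality:
$$\langle\mu_{v_1}\mu_{v_2}\rangle=\mathbb E^{\rm free}_{D^\circ}[\sigma_{v_1}\sigma_{v_2}].\tag{4.2}$$

### 4.2 The spin correlator

Fix *marked points* $v_1\in D^\circ$ and $u_2,\dots,u_n\in D^\bullet$. Set
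$$E_\pm=\mathbb E_D^+[\sigma_{v_1\pm1}\sigma_{u_2}\cdots\sigma_{u_n}],\qquad f_j(y)=\frac{\langle\chi_j(y)\,\mu_{v_1}Z_{u_2}\cdots Z_{u_n}\rangle}{\sqrt{E_+E_-}}\in\mathbb R$$
at inside corners, and $f_j(y)=0$ at all others. Write $(Af)_j=\frac12(f_{j-1}+f_{j+1})$.

**Lemma 4.1.**

1. *At inside corners, $f'=Af$ except at finitely many heights.*
2. *On a segment of $D^\circ$ in the line $v$, we have $f_v=f_{v-1}$ at the lower end and $f_v=-f_{v-1}$ at the upper end.*
3. *While inside, $f_j$ is continuous, except that it changes sign across each cut. The cuts are the horizontal rays going left from $v_1$ and right from each $u_k$.*
4. *If $v_1$ lies on the line $v$, then at its height $f_v^2=E_+/E_-$ and $f_{v-1}^2=E_-/E_+$. The product $f_{v-1}f_v$ is $1$ just below $v_1$ and $-1$ just above.*

*Proof.* Differentiation replaces $\chi_j$ by $[K,\chi_j]$. By (4.1) this is $\frac12(\chi_{j-1}+\chi_{j+1})$, with a term missing exactly when that corner is not inside. This proves 1.

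For 2, use $(1+B_v)\chi_v=(1+B_v)\chi_{v-1}$ and $\chi_v(1+B_v)=-\chi_{v-1}(1+B_v)$.

For 3, note that $\chi_j$ commutes with the projections on other dual lines. It anticommutes with $Z_u$ exactly when $j\ge u$, and with $\mu_v$ exactly when $j<v$.

For 4, we have $\chi_{v-1}\mu_v=\pm Z_{v-1}$. Multiplying by $B_v$ gives $\chi_v\mu_v=\pm Z_{v+1}$ with the same sign. This gives the values below $v_1$, and 3 gives those above. ∎

A cut that crosses a disc completely can be removed there by changing the sign of $f$ above it. We do this without further comment.

Define the complex observable $F_w=i^{1-w}(f_w+if_{w-1})$. Away from the boundary and the cuts,
$$f_j=\operatorname{Im}(i^jF_j)=\operatorname{Im}(i^jF_{j+1}),\qquad F_w'=\tfrac i2(F_{w+1}-F_{w-1}).\tag{4.3}$$
We regard $F$ as a function on $D$, equal to $F_v(y)$ on the strip $|x-v|<1$ around each dual line $v$. We put $F_\delta(z)=\delta^{-1/2}F(z/\delta)$.

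## 5 Riemann-type boundary value problems

### 5.1 A flux identity

On the strip around the dual line $v$, write $(o,p,q,r)=(f_{v-2},f_{v-1},f_v,f_{v+1})$ and $\lambda=\frac12(x-v+1)$. Then $2p'=o+q$ and $2q'=p+r$. Identifying vectors with complex numbers, define
$$W=\Big(\frac{p^2-q^2}2,\;pq\Big)=-\tfrac12\overline F^{\,2},\qquad Q=p'^2+q'^2,$$
$$J=\Big((1-\lambda)\frac{p^2-o^2}2+\lambda\frac{r^2-q^2}2,\;pq\Big).$$
Let $\nu$ be the inward normal of $D$.

**Lemma 5.1.** *There is a Lipschitz function $H$ on $\overline D$, vanishing on $\partial D$, with*
$$\nabla H=\Big(\frac{p^2-q^2}2,\;-(1-\lambda)op-\lambda qr\Big).$$
*Moreover $J\cdot\nu\ge0$ on $\partial D$, and for $\xi\in C(\overline D)\cap W^{1,2}(D)$,*
$$-\iint_DJ\cdot\nabla\xi=\iint_D\xi Q+\int_{\partial D}\xi\,J\cdot\nu-2\int_{v_1-1}^{v_1+1}\xi\,dx.\tag{5.1}$$
*In particular,*
$$\iint_DQ+\int_{\partial D}J\cdot\nu=4.\tag{5.2}$$

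*Proof.* Both mixed derivatives of the proposed gradient equal $\frac12(op-qr)$. Its tangential components are continuous across primal lines and horizontal lines. They vanish on vertical sides, where $o=0$ or $r=0$, and on horizontal sides, where $p^2=q^2$. As $D$ is simply connected, $H$ exists.

Next,
$$\operatorname{div}J=\tfrac14(r^2-q^2-p^2+o^2)+\tfrac12(oq+q^2+p^2+pr)=Q.$$
The normal components of $J$ are continuous, except that $pq$ jumps by $-2$ across $[v_1-1,v_1+1]$. On left, right and horizontal sides, $J\cdot\nu$ equals $p^2/2$, $q^2/2$ and $p^2$ respectively. The divergence theorem gives (5.1), and $\xi=1$ gives (5.2). ∎

### 5.2 A priori estimates

Put $M=|W|+Q$. For a conformal map $\Psi:\mathbb D\to D$, define
$$\hat H=H\circ\Psi,\qquad\hat J=\overline{\Psi'}\,J\circ\Psi,\qquad\hat M=|\Psi'|\,M\circ\Psi .$$

**Proposition 5.2.** *Suppose the marked points are at mutual distance at least $3$. Then $\hat M$, $\hat J$ and $\nabla\hat H$ are bounded in $L^{3/2}(\mathbb D)$ by an absolute constant.*

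*Proof.* We first show that $Q\le C$. Fix $j$ and let $g=(Af)_j$, defined at all heights. When the corner $j$ is inside, $g=f_j'$. Otherwise $g$ is zero, or half the value of $f$ next to a vertical side. So $\int g^2dy\le C$ by (5.2).

Every height lies in a unit interval over whose interior the lines $j$ and $j+1$ carry no marked point. There the cuts flip $f_{j-1}$ and $f_{j+1}$ together and can be removed. By (5.2), each of $f_{j\pm1}$ has derivative bounded in $L^2$ where it is inside, and is bounded at the ends of dual segments. Elsewhere it is zero. Hence $f_{j\pm1}$, and so $g$, have bounded oscillation on the interval. With the $L^2$ bound this gives $|g|\le C$. Thus $Q\le C$, and $\iint Q^2\le C$ by (5.2).

Substituting $o=2p'-q$ and $r=2q'-p$, and using $|W|=\frac12(p^2+q^2)$, we get
$$|J-W|+|\nabla H-W|\le C\big(\sqrt{|W|Q}+Q\big).\tag{5.3}$$
Young's inequality then gives
$$|J|+|\nabla H|\le CM,\qquad M^2\le4\,J\cdot\nabla H+CQ^2.$$

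Define $U$ by $U+U^3/3=H$, and take $\xi=\arctan U$ in (5.1). The right side is at most $4\pi$ in absolute value, and $\nabla\xi=(1+U^2)^{-2}\nabla H$. Therefore
$$\iint_D\frac{M^2}{(1+U^2)^2}\le C,\qquad\text{and so}\qquad\iint_D|\nabla U|^2\le C.$$
Both integrals are conformally invariant. Thus $\hat U=U\circ\Psi$ is bounded in $W_0^{1,2}(\mathbb D)$, hence in $L^{12}$ by Sobolev's inequality. Now $\hat M$ is the product of $\hat M/(1+\hat U^2)$, bounded in $L^2$, and $1+\hat U^2$, bounded in $L^6$. Hölder's inequality finishes the proof. ∎

For a family of lattice functions depending on $\delta$, write $f\rightsquigarrow\Phi$ if, locally uniformly in the rescaled position,
$$f_j(y)=\delta^{1/2}\big(\operatorname{Im}[i^j\Phi(\delta j+i\delta y)]+o(1)\big).$$

**Lemma 5.3.** *Let $V$ be a disc. Suppose that $f'=Af$ in $\delta^{-1}V$ and that $F_\delta$ is bounded in $L^2(V)$. Then, along a subsequence, $f\rightsquigarrow\Phi$ and $\delta^{-1}f'\rightsquigarrow i\Phi'$ for a holomorphic function $\Phi$ on $V$.*

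*Proof.* Use the norm $\|g\|^2=\int\sum_jg_j^2\,dy$. Since $A$ is symmetric, $2\sum_jg'_j(Ag)_j$ is a $y$-derivative. So for compactly supported $g$,
$$\|g'\|^2+\|Ag\|^2=\|g'-Ag\|^2.\tag{5.4}$$
Take $g=\zeta f$, where $\zeta$ is a smooth cutoff in $V$ evaluated at $\delta(j+iy)$. The right side is at most $C\delta^2$ times the local squared norm of $f$. Hence $\partial_yF_\delta$ is bounded in $L^2_{\rm loc}$.

As $f'$ is again a solution, the same holds for all $y$-derivatives. By (4.3) it also holds for their horizontal difference quotients. The one-dimensional Sobolev inequality in each variable turns these into pointwise bounds, so Arzelà–Ascoli applies. In the limit, (4.3) is the Cauchy–Riemann equation. ∎

### 5.3 Values at a branch point

**Lemma 5.4.** *Let $w+iy_0$ be a marked point with $\delta(w+iy_0)\to a$. Put $\varepsilon=1$ if it is dual and $\varepsilon=-1$ if it is primal. Suppose that $f\rightsquigarrow\Phi$ and $\delta^{-1}f'\rightsquigarrow i\Phi'$ in a punctured neighbourhood of $a$, where*
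$$\Phi(z)=(z-a)^{-1/2}\big(\alpha+\gamma(z-a)+\cdots\big).$$
*Then, at height $y_0$,*
$$f_w^2\to\varepsilon\frac\pi2\operatorname{Re}\alpha^2,\qquad f_{w-1}^2\to\varepsilon\frac\pi2\operatorname{Re}\alpha^2,\qquad\frac{f_w^2-f_{w-1}^2}\delta\to\varepsilon\pi\operatorname{Re}(\alpha\gamma).$$

*Proof.* Take $y_0=0$ and write $z$ for $z-a$. Arrange that the only nearby cut runs to the left of the marked point. Then $f_j(0-)=s_jf_j(0+)$, where $s_j=-1$ for $j<w$ and $s_j=1$ for $j\ge w$.

Let $g$ solve $g'=Ag$ for $y\ne0$. Its *half-turn*
$$g_j^*(y)=\operatorname{sgn}(y)\,g_{2w-1-j}(-y)$$
solves $(g^*)'=-Ag^*$. Fix a smooth cutoff $\zeta$, supported in a small disc around $a$ and equal to $1$ near $a$, and set
$$I(g)=-\int_{y\ne0}\sum_jg_j^*\,\big[(\partial_y-A)(\zeta f)\big]_j\,dy .$$
We evaluate $I(g)$ in two ways.

*Exactly.* Since $A$ is symmetric, the sum equals $\partial_y\sum_j\zeta_jf_jg_j^*$. Only the jump at $y=0$ remains:
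$$I(g)=\sum_j\zeta_j\big[f_j(0+)g_{2w-1-j}(0-)+f_j(0-)g_{2w-1-j}(0+)\big].$$
For $g_j=f_{j+1}$, the $j$-th term has the factor $s_{2w-j}+s_j$, which vanishes unless $j=w$. For $g_j=f_{j-1}$, only $j=w-1$ contributes in the same way. Since $f'$ is the mean of these two shifts,
$$I(f_{\cdot+1})=2f_w^2,\qquad I(f_{\cdot-1})=-2f_{w-1}^2,\qquad I(f')=f_w^2-f_{w-1}^2.\tag{5.5}$$

*In the limit.* Suppose $g\rightsquigarrow\Gamma$, and put $\Gamma^*(z)=\operatorname{sgn}(\operatorname{Im}z)\,\Gamma(-z)$. The integrand of $I(g)$ is supported in a fixed annulus around $a$. There,
$$\big[(\partial_y-A)(\zeta f)\big]_j=\delta^{3/2}\big(\operatorname{Im}[-2i^{j+1}\Phi\,\bar\partial\zeta]+o(1)\big),\qquad g_j^*=\delta^{1/2}\big(\operatorname{Im}[i^{2w-1-j}\Gamma^*]+o(1)\big).$$
Multiply these using $2\operatorname{Im}b\operatorname{Im}c=\operatorname{Re}(b\bar c-bc)$. The term $b\bar c$ carries the factor $(-1)^j$ and averages to zero. The other term is a Riemann sum. The product $\Phi\Gamma^*$ is single-valued, so
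$$I(g)\to\varepsilon\operatorname{Re}\iint\Phi\Gamma^*\,\bar\partial\zeta=-\varepsilon\pi\operatorname{Re}\operatorname*{Res}_{z=0}(\Phi\Gamma^*).$$

For $g=f_{\cdot\pm1}$ and $g=\delta^{-1}f'$ we have $\Gamma=\pm i\Phi$ and $\Gamma=i\Phi'$. With the principal branch of the root,
$$\Phi^*=iz^{-1/2}(\alpha-\gamma z+\cdots),\qquad(\Phi')^*=iz^{-1/2}\Big(\frac\alpha{2z}+\frac\gamma2+\cdots\Big).$$
The residues are therefore $\mp\alpha^2$ and $-\alpha\gamma$. Comparison with (5.5) proves the lemma. ∎

### 5.4 The continuous problem

Consider holomorphic spinors $\Phi$ on $\Omega\setminus\{a_1,\dots,a_n\}$, changing sign around each $a_k$, with two properties.

- **(a)** $\Phi^2$ has at most simple poles at the $a_k$, with residues $\beta_1\ge0$ and $\beta_2,\dots,\beta_n\le0$.
- **(b)** With $\Theta=\psi'\cdot(\Phi\circ\psi)^2$, the function $z\Theta(z)$ extends continuously to the unit circle and is nonnegative there.

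Property (b) does not depend on the choice of the conformal map $\psi:\mathbb D\to\Omega$.

**Lemma 5.5.** *These spinors form a real line. A nonzero one has the expansion $(z-a_1)^{-1/2}(\alpha+\gamma(z-a_1)+\cdots)$, with $\alpha\ne0$ and*
$$\gamma/\alpha=4\,\partial_{a_1}\log\langle\sigma_{a_1}\cdots\sigma_{a_n}\rangle_\Omega^+ .$$
*If $n=2$, then $-\beta_2/\beta_1=\mathcal B(a_1,a_2)^2$.*

*Proof.* Each sign condition says that a boundary value or a leading coefficient of the spinor lies on a given real line. So the solutions form a real vector space. By the residue theorem, $\sum_k\beta_k$ is the mean of $z\Theta$ over the circle. If $\beta_1=0$, this forces $\Theta=0$ on the circle, and hence $\Phi=0$. The dimension is therefore at most one.

Normalize $\phi_k(a_1)>0$ for $k\ge2$, and put
$$\Phi=\Big(\frac{\phi_1'}{\phi_1}\Big)^{1/2}S,\qquad S(z)=\sum_{s_2,\dots,s_n=\pm1}\ \prod_{2\le j<k}t_{jk}^{s_js_k/2}\prod_{k\ge2}\phi_k(z)^{s_k/2}.$$
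To check (a) and (b), we may take $\Omega=\mathbb D$ and $\phi_1(z)=z$. Then $\phi_k(z)=\frac{|a_k|}{a_k}\frac{a_k-z}{1-\bar a_kz}$. On the circle, conjugation acts on $S$ as $s\mapsto-s$. So $S$ is real there, which gives (b).

Clearly $\beta_1=S(0)^2>0$. For $k\ge2$, the coefficient of $\phi_k^{-1/2}$ in $S$, evaluated at $a_k$, is
$$S_k=\sum_s\prod_{j<l}t_{jl}^{s_js_l/2}\prod_j\big(\phi_j(a_k)/t_{jk}\big)^{s_j/2},$$
where all indices avoid $1$ and $k$. This is real by the same symmetry. Hence
$$\beta_k=\frac{S_k^2}{a_k\phi_k'(a_k)}=-S_k^2\,\frac{1-t_{1k}^2}{t_{1k}}\le0 .$$
For $n=2$ we have $S_2=1$ and $\beta_1=(1+t_{12})^2/t_{12}$, which gives the last claim.

Back in $\Omega$, expansion at $a_1$ gives
$$\frac\gamma\alpha=\frac{\phi_1''}{4\phi_1'}(a_1)+\frac{S'}S(a_1).$$
Since $\operatorname{rad}=(1-|\phi_1|^2)/|\phi_1'|$, the first term is $4\partial_{a_1}\log\operatorname{rad}(a_1)^{-1/8}$. The sum in (3.1) equals $2S(a_1)$. It involves $|\phi_k|$ in place of $\phi_k$, so its $\partial_{a_1}$-derivative is $S'(a_1)$. This accounts for the second term. ∎

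## 6 Derivation of the main theorem

### 6.1 Convergence of the observable

Take $D=\delta^{-1}\Omega_\delta$, $u_k=a_k^\delta/\delta$ and $v_1=u_1+1$. Write $x_1=\operatorname{Re}a_1$.

**Proposition 6.1.** *We have*
$$\log(E_+/E_-)=2\delta\,\partial_{x_1}\log\langle\sigma_{a_1}\cdots\sigma_{a_n}\rangle_\Omega^++o(\delta).\tag{6.1}$$
*If $n=2$, then also*
$$\mathbb E^{\rm free}_{D^\circ}[\sigma_{u_1+1}\sigma_{u_2+1}]\,\big/\,\mathbb E_D^+[\sigma_{u_1}\sigma_{u_2}]\to\mathcal B(a_1,a_2).\tag{6.2}$$

*Proof.* Apply Proposition 5.2 with $\Psi=\psi_\delta/\delta$. Since $|F|^2\le2M$, the functions $F_\delta$ are bounded in $L^2_{\rm loc}(\Omega)$. By Lemma 5.3, every subsequence has a further one along which $f\rightsquigarrow\Phi$ and $\delta^{-1}f'\rightsquigarrow i\Phi'$ away from the $a_k$, for some holomorphic spinor $\Phi$.

Define $\Theta$ as in (b). By (5.3), both $\nabla\hat H$ and $\hat J$ converge to $-\frac12\overline\Theta$, locally uniformly off the points $\psi^{-1}(a_k)$. Being bounded in $L^{3/2}(\mathbb D)$, they also converge weakly there. So $\hat H$ converges weakly to a real function $h\in W_0^{1,3/2}(\mathbb D)$ with $\Theta=-4\partial h$.

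As $\Theta$ is integrable, its poles are at most simple. As $h$ is single-valued, their residues $\beta_k$ are real. A harmonic function with zero trace vanishes, so
$$h=-\tfrac12\sum_k\beta_k\log|\phi_k\circ\psi| .$$
In particular $h$ is smooth up to the circle. There $z\Theta=2\partial_\nu h$, with $\nu$ the inward normal.

Let $\xi\ge0$ be smooth on $\overline{\mathbb D}$ and vanish near the poles. Applying (5.1) to $\xi\circ\Psi^{-1}$ gives $\iint\hat J\cdot\nabla\xi\le0$. In the limit,
$$\int_{\partial\mathbb D}\xi\,\partial_\nu h=-\iint_{\mathbb D}\nabla h\cdot\nabla\xi\ge0 .$$
This proves (b). The signs in (a) follow from Lemma 5.4, because $f_w^2\ge0$. So Lemma 5.5 applies to $\Phi$.

By Lemmas 4.1 and 5.4 at $v_1$, both $E_+/E_-$ and its inverse tend to $\frac\pi2\beta_1$. Hence $\alpha^2=\beta_1=\frac2\pi$ and $E_+/E_-\to1$. The last limit of Lemma 5.4 now reads
$$\delta^{-1}\big(E_+/E_--E_-/E_+\big)\to2\operatorname{Re}(\gamma/\alpha).$$
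Together with Lemma 5.5, this is (6.1).

Let $n=2$. By (4.2), the value of $f^2$ at the corner just right of $u_2$ is $\mathbb E^{\rm free}_{D^\circ}[\sigma_{u_1+1}\sigma_{u_2+1}]^2/(E_+E_-)$. By Lemma 5.4 it tends to $-\frac\pi2\beta_2=-\beta_2/\beta_1$, which gives (6.2). Neither limit depends on the subsequence. ∎

### 6.2 Proof of Theorems 3.1 and 3.2

Set
$$R_\delta(a_1,\dots,a_n)=\frac{\mathbb E^+_{\Omega_\delta}[\sigma_{a_1^\delta}\cdots\sigma_{a_n^\delta}]}{\mathcal C^n\delta^{n/8}\langle\sigma_{a_1}\cdots\sigma_{a_n}\rangle_\Omega^+}.$$
We must show that $R_\delta\to1$. Estimate (6.1) holds along every sequence of points, so it is locally uniform and can be summed. Thus *sliding one point along a horizontal segment in $\Omega$ that avoids the other points multiplies $R_\delta$ by $1+o(1)$.*

**Step 1: two points on a horizontal segment.** Let $[a,b]\subset\Omega$ be horizontal, with $a^\delta=\delta u_1$ and $b^\delta=\delta u_2$ at the same height and $|u_1-u_2|=2m$. Let $\rho_m$ be the full-plane correlation of Section 7. Since $D^\bullet+1\subset D^\circ$, (GHS) and (G2) give
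$$\mathbb E^+_D[\sigma_{u_1}\sigma_{u_2}]-\mathbb E^+_D[\sigma_{u_1}]\mathbb E^+_D[\sigma_{u_2}]\le\mathbb E_{D^\circ}^{\rm free}[\sigma_{u_1+1}\sigma_{u_2+1}]\le\rho_m\le\mathbb E^+_D[\sigma_{u_1}\sigma_{u_2}].\tag{6.3}$$
By Proposition 7.1, $\rho_m\sim\mathcal C^2\delta^{1/4}|a-b|^{-1/4}$. So by (6.2), every limit point of $R_\delta(a,b)$ lies between
$$c=\frac{|a-b|^{-1/4}}{\langle\sigma_a\sigma_b\rangle_\Omega^+}\qquad\text{and}\qquad\frac c{\mathcal B(a,b)}.$$
Sliding $b$ does not change these limit points, and both bounds tend to $1$ as $b\to a$. Hence $R_\delta(a,b)\to1$.

**Step 2: one point.** Take $a,b$ as above, and let $t=t_{12}$ for this pair. By sliding and Step 1,
$$\frac{\mathbb E_D^+[\sigma_{u_1}]\,\mathbb E_D^+[\sigma_{u_2}]}{\mathbb E_D^+[\sigma_{u_1}\sigma_{u_2}]}\sim R_\delta(a)^2\Big(\frac2{t^{1/2}+t^{-1/2}}\Big)^{1/2}.$$
By (G1), (6.2) and (6.3), the left side lies between $1-\mathcal B(a,b)-o(1)$ and $1$. Now move $b$ to the right so that it leaves every compact subset of $\Omega$. Then $t\to1$ and $\mathcal B\to0$. Hence $R_\delta(a)\to1$.

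**Step 3: induction.** Let $n\ge2$, and assume the theorem in all domains for fewer points. Label the points so that $a_1$ has the largest real part. We can then slide it to the right, to a point $b$ outside any given compact subset of $\Omega$. As $b$ leaves the compact subsets, (3.1) gives
$$\langle\sigma_b\sigma_{a_2}\cdots\sigma_{a_n}\rangle_\Omega^+\sim\langle\sigma_b\rangle_\Omega^+\,\langle\sigma_{a_2}\cdots\sigma_{a_n}\rangle_\Omega^+ .\tag{6.4}$$
Together with (G1) and the induction hypothesis, this yields $\liminf R_\delta\ge1$.

For the upper bound, fix $\kappa<1$ so close to $1$ that $\Omega'=\{|\phi_2|<\kappa\}$ contains $a_2,\dots,a_n$. Let $\phi_b:\Omega\to\mathbb D$ be conformal and vanish at $b$. The domain $\Omega''=\{|\phi_b|<\kappa\}$ has conformal radius $\kappa\operatorname{rad}(b)$ at $b$. For $b$ far enough out, $\Omega'$ and $\Omega''$ have disjoint closures.

Approximate both domains from inside by polygons, and fix all spins outside these to $+1$. By (G2) this increases the correlation, which then factorizes. The induction hypothesis and (6.4) give
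$$\limsup R_\delta\le\kappa^{-1/8}\,\frac{\langle\sigma_{a_2}\cdots\sigma_{a_n}\rangle^+_{\Omega'}}{\langle\sigma_{a_2}\cdots\sigma_{a_n}\rangle^+_\Omega}.$$
The right side tends to $1$ as $\kappa\to1$. This proves Theorem 3.1. Theorem 3.2 follows from it and (6.2). ∎

## 7 The full-plane expectation

Let $\rho_m$ be the limit of $\mathbb E_D^+[\sigma_0\sigma_{2m}]$ as $D\uparrow\mathbb C$, which exists by (G2). The proof below uses only Lemma 4.1 and (5.2).

**Proposition 7.1.** *For $m\ge0$,*
$$\frac{\rho_{m+1}}{\rho_m}=\frac{\Gamma(m+1)^2}{\Gamma(m+\frac12)\Gamma(m+\frac32)}.$$
*Consequently $\rho_1=\frac2\pi$ and $\rho_m\sim\mathcal C^2(2m)^{-1/4}$.*

*Proof.* Take $D=(-2L,2L)\times(-T,T)$, $u_2=0$ and $v_1=2m+1$. After multiplying $f$ by $\operatorname{sgn}y$, exactly the corners $0,\dots,2m$ change sign at height $0$. Put
$$d=\tfrac12\big(f(0-)-f(0+)\big),\qquad s=\tfrac12\big(f(0-)+f(0+)\big).$$
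Then $d$ is supported on $\{0,\dots,2m\}$ and $s$ vanishes there. Also $|d_{2m}s_{2m+1}|=1$ and $|s_{2m+1}/d_{2m}|=E_+/E_-$.

Let $A_L$ be the restriction of $A$ to the $4L$ inside corners. Its eigenvalues $\cos\frac{k\pi}{4L+1}$, for $1\le k\le4L$, are nonzero. We have $f(y)=e^{yA_L}f(0\pm)$ for $\pm y>0$, and (5.2) gives $\int|A_Lf|^2dy\le2$. Since $\|A_L\|\le1$, this bounds $A_Lf(0\pm)$ uniformly in $L$ and $T\ge1$. It therefore bounds $d$, whose support is fixed and finite.

Let $T\to\infty$ along a subsequence. The integral bound excludes growing modes, so $\operatorname{sgn}(A_L)f(0\pm)=\mp f(0\pm)$ in the limit. That is, $s=\operatorname{sgn}(A_L)d$. Next let $L\to\infty$ along a subsequence. Since $A_L\to A$ strongly on $\ell^2(\mathbb Z)$ and $A$ is injective there, we get $s=\operatorname{sgn}(A)d$.

The operator $A$ has Fourier symbol $\cos k$, so
$$\operatorname{sgn}(A)_{jl}=\frac2\pi\,\frac{\sin(\pi(j-l)/2)}{j-l}\quad(j\ne l),$$
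with zero diagonal. Hence for odd $j$,
$$|s_j|=\frac2\pi|P(j)|,\qquad P(x)=\sum_{l=0}^m\frac{(-1)^ld_{2l}}{x-2l}.$$
The rational function $P$ vanishes at $1,3,\dots,2m-1$. It is therefore a multiple of $\prod_{l=1}^m(x-2l+1)\big/\prod_{l=0}^m(x-2l)$, and the multiple is nonzero because $d_{2m}\ne0$. Thus
$$\frac{\rho_{m+1}}{\rho_m}=\frac2\pi\left|\frac{P(2m+1)}{\operatorname{Res}_{2m}P}\right|=\frac2\pi\,\frac{((2m)!!)^2}{(2m-1)!!\,(2m+1)!!},$$
which is the stated ratio.

The Barnes function satisfies $G(z+1)=\Gamma(z)G(z)$ and $G(\frac12)=2^{1/24}e^{\frac32\zeta'(-1)}\pi^{-1/4}$. Since $\rho_0=1$, Stirling's formula for $G$ gives
$$\rho_m=\frac{G(\frac12)G(\frac32)\,G(m+1)^2}{G(m+\frac12)G(m+\frac32)}\sim2^{1/12}e^{3\zeta'(-1)}m^{-1/4}=\mathcal C^2(2m)^{-1/4}.\qquad∎$$

## Appendix: the energy density

We prove Theorem 3.3 by the scheme of [HS, H], with Section 5.2 supplying the estimates.

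**Reduction to two fermions.** The $\chi_j$ anticommute, $\chi_j^2=(-1)^{j+1}$, and $B_w=\pm\chi_{w-1}\chi_w$, with the plus sign for dual $w$. Each projection is $\lim_{t\to\infty}e^{t(B_v-1)}$. For an even polynomial $O$ in the $\chi_j$, the all-plus matrix element is $\frac12\operatorname{Tr}\big(O\prod_v\frac12(1+B_v)\big)$.

Wick's theorem [G] therefore applies. It states that, for a trace against exponentials of quadratic forms in anticommuting generators, time-ordered correlations are Pfaffians of two-point ones. So it suffices to study
$$g_j(y)=\operatorname{sgn}(y_0-y)\,\langle\chi_j(y)\chi_l(y_0)\rangle,$$
where $\delta(l+iy_0)\to a\in\Omega$. Passing to subsequences, we fix $l$ modulo $4$.

Up to signs and a constant factor, $g$ is the observable of Section 4.2 with two adjacent marked points. Its only discontinuity at inside corners is a jump of $g_l$ by $2(-1)^l$ at $y_0$. The full-plane solution
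$$g^0_j(y_0+y)=\frac{(-1)^l\operatorname{sgn}y}\pi\int_{\{k\in[0,2\pi]:\ y\cos k<0\}}e^{ik(j-l)+y\cos k}\,dk$$
has the same jump, and $g^0_{l-1}(y_0)=\frac2\pi$ for odd $l$. Integration by parts gives the endpoint contributions
$$g_j^0=-\tfrac2\pi\operatorname{Im}(i^{j+l}/z)+O(|z|^{-2}),\qquad z=j-l+iy .$$
(When $|y|\ge|j-l|$, first discard the exponentially small part where $|\cos k|>\frac12$.)

**Convergence.** Fix a small $\eta>0$. Let $f=\delta^{-1/2}g/N_\delta$ and $f^0=\delta^{-1/2}g^0/N_\delta$. Here $N_\delta\ge1$ is the least number for which $F_\delta$ has $L^2$ norm at most $1$ on the ring $\eta<|z-a|<4\eta$. Let $\zeta$ be a smooth cutoff, equal to $0$ for $|z-a|\le2\eta$ and to $1$ for $|z-a|\ge3\eta$.

Lemma 5.3 on the ring gives $\iint|J||\nabla\zeta|\le C$. We may therefore use $\zeta$ and $\zeta\arctan U$ in (5.1) in place of $1$ and $\arctan U$, at the cost of bounded terms. Since $\hat U$ has zero trace on the circle, Sobolev's inequality still applies. So the bounds of Proposition 5.2 hold on the region $|z-a|>\frac72\eta$.

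Closer to $a$, the function $f-f^0$ has no jump. Identity (5.4) for $(1-\zeta)(f-f^0)$ bounds its rescaled $y$-derivative, and hence the function itself, in $L^2$.

Thus, along a subsequence, $1/N_\delta\to\kappa$ and $f\rightsquigarrow\Phi$ on $\Omega\setminus\{a\}$. Near $a$, the difference $f-f^0$ converges to the holomorphic function $\Phi+\frac{2\kappa i^l}{\pi(z-a)}$. The limit $h$ is harmonic near the circle with zero trace, so it extends by reflection. Property (b) then follows as in Proposition 6.1.

A function satisfying (b) without poles vanishes, by the residue theorem. If $\kappa$ were $0$, this would contradict the normalization on the ring. So $\kappa>0$, and the same uniqueness identifies the limit:
$$\frac{\Phi(z)}\kappa=-\frac2\pi\sqrt{\varphi'(z)}\left(\frac{i^l\sqrt{\varphi'(a)}}{\varphi(z)-\varphi(a)}+\frac{i^{1-l}\,\overline{\sqrt{\varphi'(a)}}}{\varphi(z)-\overline{\varphi(a)}}\right).$$

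**The Pfaffian.** Put $\omega_j=i^j\sqrt{i\varphi'(z)}$ and $\omega_l=i^l\sqrt{i\varphi'(a)}$. We have shown that
$$\delta^{-1}g_j=\frac2\pi\operatorname{Re}\left[\frac{\omega_j\omega_l}{\varphi(z)-\varphi(a)}-\frac{\omega_j\bar\omega_l}{\varphi(z)-\overline{\varphi(a)}}\right]+o(1).$$
At $z=a$, the same formula holds for $g-g^0$ with the first term omitted.

Centring the energies subtracts $g^0=\frac2\pi$ in the diagonal blocks of Wick's matrix. That matrix, divided by $\delta$, therefore tends to $T\mathbb KT^\top$. Here $T$ is block diagonal, with blocks
$$\frac1{\sqrt\pi}\begin{pmatrix}\omega&-\bar\omega\\i\omega&i\bar\omega\end{pmatrix},\qquad|\omega|^2=|\varphi'(a_k)|.$$
Each block has determinant $\frac{2i}\pi|\varphi'(a_k)|$, and $\operatorname{Pf}(T\mathbb KT^\top)=\det T\cdot\operatorname{Pf}\mathbb K$. ∎
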